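# A short proof of the Durand–Rigo syndeticity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand and Rigo proved that if a sequence is generated by two independent substitutions, at least one of exponential growth, then every factor occurring infinitely often occurs with bounded gaps. We give a short, self-contained proof. If the gaps are unbounded, the positions where a gap appears for the first time lie on finitely many orbits of the substitution, and they are numerous enough to determine its growth type up to powers. The proof uses no Kronecker-type density theorem and no estimate of the longest gap. It also covers two substitutions of polynomial growth, the case left open in their paper.

## 1. Introduction

Alphabets are finite, morphisms may erase letters, and sequences are indexed by $\mathbb N=\{0,1,\dots\}$. We write $f\asymp g$ if $f/g$ eventually lies between two positive constants.

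A *substitution* is a morphism $\sigma:A^*\to A^*$ with $|\sigma^n(a)|\to\infty$ for some letter $a$. It has *growth type* $(d,\alpha)\in\mathbb N\times[1,\infty)$ if, for some $r\ge1$, the limits
$$\lim_{n\to\infty}\frac{|\sigma^{rn}(a)|}{n^d\alpha^{rn}}\qquad(a\in A)$$
exist, are finite, and are not all zero. In particular $(d,\alpha)\ne(0,1)$. Every substitution has a growth type [10], but we use only the definition.

A sequence is *$(d,\alpha)$-substitutive* if it is the image, under a letter-to-letter morphism, of a fixed point of such a substitution in which every letter of $A$ occurs.

**Theorem (Durand–Rigo [7, Theorem 17 and Corollary 24]).** *Let $x$ be both $(d,\alpha)$-substitutive and $(e,\beta)$-substitutive. Assume one of the following:*

1. *$\alpha,\beta>1$ are multiplicatively independent;*
2. *$\alpha,\beta>1$ and $d\ne e$;*
3. *exactly one of $\alpha,\beta$ equals $1$.*

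*Then every letter, and more generally every factor, that occurs infinitely often in $x$ occurs with bounded gaps.*

### Previous proofs

For substitutions of constant length, this is the syndeticity step in Cobham's theorem [3]. Krebs [8] gave a short proof of Cobham's theorem, but his argument is specific to integer bases. Building on ideas of Hansel, Durand [5, Proposition 13] proved case 1 when every letter grows. Durand's general Cobham theorem [6] gives ultimate periodicity in case 1, but it quotes the theorem above as its first step.

The only proof of the full statement that I know is the one in [7]. It uses:

- a theorem removing erasing letters;
- the density of $\{n^d\alpha^n/(m^e\beta^m)\}$ in $\mathbb R_+$, obtained from [5] and three further density statements;
- estimates for the longest gap in a prefix, in five growth regimes;
- a case analysis comparing these estimates for the two substitutions.

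### What is new

We prove the following statement without those ingredients, and without relying on any cited result.

**Theorem 1.** *Let $x$ be both $(d,\alpha)$-substitutive and $(e,\beta)$-substitutive. If some factor occurs infinitely often in $x$ with unbounded gaps, then*
$$d=e\qquad\text{and}\qquad \alpha^k=\beta^l\ \text{ for some integers }k,l\ge1 .$$

Each of hypotheses 1–3 contradicts this conclusion, so Theorem 1 contains the Durand–Rigo theorem. It also gives bounded gaps when $\alpha=\beta=1$ and $d\ne e$, the case left open in [7].

The contribution claimed here is the proof, and I make no priority claim for that additional case. A preprint of Charlier, Leroy and Rigo [2], whose full text I have not consulted, announces a Cobham theorem for independent abstract numeration systems. For aperiodic fixed points without a coding, the invariance of the polynomial degree is known (see [11]).

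The idea is to record where new gaps appear, rather than how long they are. For example, in the fixed point of $a\mapsto aab$, $b\mapsto b$, the gaps between $a$'s grow very slowly. But $ab^na$ first occurs at position $2^{n+1}-n-2$, which displays the growth rate $2$.

The device of following a gap under iteration, and reducing to finitely many orbits, appears in Bugeaud, Krieger and Shallit [1], who trace it to Krieger's work on critical exponents. Our count of new gaps is analogous to Constantinescu and Ilie's count of Lempel–Ziv factors in fixed points [4].

## 2. A normalization

It is convenient to allow any morphism in place of the letter-to-letter one. A *presentation* of $x$ of type $(d,\alpha)\neq(0,1)$ consists of morphisms $\sigma:A^*\to A^*$ and $h:A^*\to C^*$, and a sequence $y$ containing every letter of $A$, such that
$$\sigma(y)=y,\qquad h(y)=x,$$
and such that
$$\lambda(w)=\lim_{n\to\infty}\frac{|h\sigma^n(w)|}{n^d\alpha^n}$$
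exists and is finite for every word $w$, and is positive for some letter.

A $(d,\alpha)$-substitutive sequence has a presentation of type $(d,\alpha^r)$ for some $r\geq 1$. The conclusion of Theorem 1 is unaffected by replacing $\alpha$ and $\beta$ with positive integer powers. It therefore suffices to prove the theorem for presentations.

Write $\|w\|=|h(w)|$. We may assume:

> **(N)** For every $a\in A$, the words $h(a)$ and $h\sigma(a)$ contain the same set of letters, and $\|a\|\le\|\sigma(a)\|$.

Indeed, every sequence in a finite set has a constant subsequence, and every sequence in $\mathbb N$ has a nondecreasing subsequence. Extracting finitely many times, we find $r<s$ such that, for every $a$, the words $h\sigma^r(a)$ and $h\sigma^s(a)$ contain the same letters and the first is no longer than the second. Replace $(\sigma,h)$ with $(\sigma^{s-r},h\sigma^r)$. This gives a presentation of type $(d,\alpha^{s-r})$ satisfying (N).

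## 3. Where new gaps appear

Suppose some letters of a sequence are *marked*. A *gap* is an interval $[i,j]$ whose ends are consecutive marked positions. It has *start* $i$ and *length* $j-i$, and its *word* is the factor occupying $[i,j]$. Gaps are ordered by their starts. A gap is *new* if no earlier gap has the same word. In particular, the first gap of any given length is new.

Let $c$ be a letter occurring infinitely often in $x$ with unbounded gaps. Mark only $c$ in $x$, and put
$$S=\{\text{starts of new gaps of }x\},\qquad S(N)=\#(S\cap[0,N]).$$
The set $S$ depends only on $x$ and $c$.

**Proposition 2.** *Suppose $x$ has a presentation of type $(d,\alpha)$ satisfying* (N).

- *If $\alpha=1$, then $S(N)\asymp N^{1/d}$.*
- *If $\alpha>1$, then $S(N)\asymp\log N$. Moreover, apart from a finite set, $S$ is covered by finitely many sequences $(p_n)$, for each of which $p_n/(n^d\alpha^n)$ has a finite positive limit.*

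**Proof.** In $y$, mark the letters $a$ for which $h(a)$ contains $c$. Let $f$ be either $\sigma$ or $h$. By (N), $f(a)$ contains a marked letter if and only if $a$ is marked.

A gap $\gamma$ of $y$, with word $bvb'$, therefore determines a gap $f(\gamma)$ of $f(y)$. It runs from the last marked letter of the block $f(b)$ to the first marked letter of the block $f(b')$. The map $\gamma\mapsto f(\gamma)$ is strictly increasing, and the word of $\gamma$ determines the word of $f(\gamma)$. Hence, if $f(\gamma)$ is new, so is $\gamma$.

Any gap of $f(y)$ that is not such an image lies inside a single block $f(y_i)$, so it has bounded length. Only finitely many of these gaps are new. Thus:

> **(∗)** All but finitely many new gaps of $f(y)$ are images of new gaps of $y$.

Call a gap of $y$ *late* if every letter of $A$ occurs before its start. All but finitely many gaps are late. For a late gap $\gamma$, write
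$$y=u_n\,b_nv_nb_n'\cdots,$$
where $b_nv_nb_n'$ occupies the gap $\sigma^n(\gamma)$, and $b_n,b_n'$ are its marked end letters. Let $p_n$ be the start of the gap $h\sigma^n(\gamma)$ of $x$.

*Step 1: positions along an orbit.* For $n\ge k$, the position $p_n$ lies in the block $h\sigma^{n-k}(b_k)$, so
$$|h\sigma^{n-k}(u_k)|\le p_n<|h\sigma^{n-k}(u_kb_k)|.$$
Divide by $n^d\alpha^n$ and let $n\to\infty$:
$$\frac{\lambda(u_k)}{\alpha^k}\le\liminf_n\frac{p_n}{n^d\alpha^n}\le\limsup_n\frac{p_n}{n^d\alpha^n}\le\frac{\lambda(u_k)+\lambda(b_k)}{\alpha^k}.$$
Since $\gamma$ is late, $\lambda(u_0)>0$. Taking $k=0$ gives $p_n\asymp n^d\alpha^n$. If $\alpha>1$, the outer bounds differ by $O(\alpha^{-k})$, so $p_n/(n^d\alpha^n)$ converges to a finite positive limit.

In all cases $p_n\to\infty$. It follows that $\sigma(\gamma)>\gamma$, since otherwise $\sigma^n(\gamma)\le\gamma$ for all $n$.

*Step 2: finitely many orbits suffice.* Let $\Gamma$ be the set of late new gaps of $y$ that are not images under $\sigma$ of late new gaps. It is finite by (∗). Every other late new gap is the image of a late new gap, which is strictly earlier by Step 1. By induction, every late new gap has the form $\sigma^n(\gamma)$ with $\gamma\in\Gamma$.

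Applying (∗) to $h$, we see that all but finitely many new gaps of $x$ have the form
$$h\sigma^n(\gamma),\qquad \gamma\in\Gamma,\ n\ge0.$$
With Step 1, this proves the covering assertion and both upper bounds on $S(N)$.

*Step 3: new gaps appear at a positive rate.* The new gaps of $x$ have unbounded lengths. So we can fix $\gamma\in\Gamma$ for which the lengths $\ell_n$ of $h\sigma^n(\gamma)$ are unbounded. We have $\ell_n=\|v_n\|+O(1)$.

Write $\sigma(b_n)=\cdots b_{n+1}w_n$ and $\sigma(b_n')=w_n'b_{n+1}'\cdots$, where $w_n,w_n'$ contain no marked letter. Then $v_{n+1}=w_n\sigma(v_n)w_n'$, and hence
$$\|v_{n+1}\|-\|v_n\|=\|w_nw_n'\|+\sum_{a\in A}|v_n|_a\bigl(\|\sigma(a)\|-\|a\|\bigr),$$
where $|v_n|_a$ counts the occurrences of $a$ in $v_n$. By (N), every term on the right is nonnegative. Whether the right side vanishes therefore depends only on the triple
$$\bigl(b_n,\ \text{the set of letters of }v_n,\ b_n'\bigr).$$
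This triple takes finitely many values and determines the next triple.

Thus $\|v_n\|$ is nondecreasing, and the set of indices at which it increases is ultimately periodic. That set is infinite because $\|v_n\|$ is unbounded, so it has positive density.

Each value of $\ell_j$ is compatible with only boundedly many values of $\|v_j\|$. Consequently $\ell_0,\dots,\ell_n$ take at least $\varepsilon n$ distinct values, for some $\varepsilon>0$ and all large $n$. The first gap of $x$ of each of these lengths is new and starts no later than $p_n$. Hence $S(p_n)\ge\varepsilon n$. Since $p_n\asymp n^d\alpha^n$, this gives both lower bounds on $S(N)$. ∎

## 4. Proof of Theorem 1

Take presentations of $x$ of types $(d,\alpha)$ and $(e,\beta)$, both satisfying (N).

### Letters

Suppose first that the factor is a letter. Proposition 2 applies to both presentations, with the same set $S$. If $\alpha=1$ or $\beta=1$, comparing the two estimates for $S(N)$ gives $\alpha=\beta=1$ and $d=e$.

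Now let $\alpha,\beta>1$. For a sequence $(p_n)$ from the first covering of $S$ and a sequence $(q_m)$ from the second, put
$$T=\{n:\ p_n=q_m\text{ for some }m\}.$$
There are finitely many such sets. Since $p_n\le N$ implies $n=O(\log N)$, we would have $S(N)=o(\log N)$ if they all had density zero. So we can fix a pair for which $T$ has positive upper density.

For $n\in T$, choose $m(n)$ with $p_n=q_{m(n)}$. Taking logarithms shows that
$$n\log\alpha+d\log n-m(n)\log\beta-e\log m(n)$$
converges as $n\to\infty$ in $T$. In particular $m(n)/n\to\log\alpha/\log\beta$. Therefore, for some constant $\kappa$,
$$n\log\alpha-m(n)\log\beta+(d-e)\log n\longrightarrow\kappa\qquad(n\in T).\tag{1}$$

Because $T$ has positive upper density, the differences between its consecutive elements do not tend to infinity. So there is $k\ge1$ such that $n,n+k\in T$ for infinitely many $n$. Subtracting (1) at these two indices gives
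$$k\log\alpha-\bigl(m(n+k)-m(n)\bigr)\log\beta\longrightarrow0 .$$
Hence $k\log\alpha/\log\beta$ is a positive integer $l$, that is, $\alpha^k=\beta^l$.

The first two terms of (1) now belong to $\frac{\log\beta}{k}\mathbb Z$. If $d\ne e$, then (1) says that, for $n\in T$, the number $\log n$ is within $o(1)$ of a fixed arithmetic progression. Equivalently,
$$n=(1+o(1))\,K\theta^{j(n)}\qquad(n\in T),$$
with constants $K>0$ and $\theta>1$, and integers $j(n)$. Then $T\cap[N,2N]$ is covered by a bounded number of intervals of length $o(N)$. So $T$ has density zero, a contradiction. Thus $d=e$.

### Factors

A factor of length $L$ is a letter of the sequence $x^{(L)}=(x_i\cdots x_{i+L-1})_{i\ge0}$. It remains to turn each presentation of $x$ satisfying (N) into a presentation of $x^{(L)}$ of the same type.

Call a letter $a$ *invisible* if $h(a)$ is empty. By (N), $a$ is invisible if and only if $\sigma(a)$ consists of invisible letters. Delete the invisible letters from $A$, from $y$, and from every word $\sigma(a)$. This preserves $\sigma(y)=y$, $h(y)=x$, and the words $h\sigma^n(a)$ for the remaining letters. The deleted letters had $\lambda=0$, so the type is unchanged. Now neither $\sigma$ nor $h$ erases a letter.

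We use the standard block construction (compare [9, §V.4]). Let $w=a_1\cdots a_L$ be a factor of $y$, and let $f\in\{\sigma,h\}$. Define $\tilde f(w)$ to be the list, in order, of the length-$L$ factors of $f(w)$ that start inside $f(a_1)$. There are exactly $|f(a_1)|$ of them, since $f$ is nonerasing. Then
$$\tilde\sigma(y^{(L)})=y^{(L)},\qquad \tilde h(y^{(L)})=x^{(L)},\qquad |\tilde h\tilde\sigma^n(w)|=|h\sigma^n(a_1)|.$$
This is the required presentation. The letter case, applied to $x^{(L)}$, completes the proof of Theorem 1. ∎

## 5. Complement: periodicity in the polynomial case

Durand and Rigo apply their theorem to obtain ultimate periodicity when one substitution is polynomial and the other exponential [7, Theorem 26]. With Theorem 1, the same deduction also covers two polynomial substitutions of different degrees.

**Corollary 3.** *If $x$ is $(d,1)$-substitutive and $(e,\beta)$-substitutive with $(e,\beta)\ne(d,1)$, then $x$ is ultimately periodic.*

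**Proof.** As in Section 4, take a presentation of type $(d,1)$ with $\sigma$ and $h$ nonerasing. Call $a$ *growing* if $|\sigma^n(a)|$ is unbounded. On the growing letters, draw an arrow $a\to b$ when $b$ occurs in $\sigma(a)$. Every vertex has an outgoing arrow. Choose a strongly connected component $B$ that no arrow leaves, and let $r=|B|$.

If some $\sigma(a)$ with $a\in B$ contained two occurrences of growing letters, then every $\sigma^r(b)$ with $b\in B$ would contain at least two occurrences of letters of $B$. This would force exponential growth. So each such $\sigma(a)$ contains exactly one, and $B$ is a cycle. For $a\in B$ we get $\sigma^r(a)=vaw$, where $vw$ is nonempty and has no growing letter.

Suppose $w$ is nonempty, the other case being symmetric. Then $y$ contains
$$w\,\sigma^r(w)\cdots\sigma^{rn}(w)$$
for every $n$. The nonempty words $\sigma^{rn}(w)$ take finitely many values, and each determines the next, so they form an ultimately periodic sequence. Applying $h$, we find a nonempty word $t$ all of whose powers occur in $x$.

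For all large $i$, the factor $x_i\cdots x_{i+|t|}$ occurs infinitely often. By Theorem 1 it has bounded gaps, so it occurs in a power of $t$. Hence $x_i=x_{i+|t|}$. ∎

## References

1. Y. Bugeaud, D. Krieger, J. Shallit, *Morphic and automatic words: maximal blocks and Diophantine approximation*, Acta Arith. 149 (2011), 181–199; arXiv:0808.2544.
2. É. Charlier, J. Leroy, M. Rigo, *Cobham's theorem for abstract numeration systems*, preprint, https://orbilu.uni.lu/bitstream/10993/11668/1/cobhamANS.pdf.
3. A. Cobham, *On the base-dependence of sets of numbers recognizable by finite automata*, Math. Systems Theory 3 (1969), 186–192.
4. S. Constantinescu, L. Ilie, *The Lempel–Ziv complexity of fixed points of morphisms*, SIAM J. Discrete Math. 21 (2007), 466–481.
5. F. Durand, *A theorem of Cobham for non-primitive substitutions*, Acta Arith. 104 (2002), 225–241; arXiv:0801.0665.
6. F. Durand, *Cobham's theorem for substitutions*, J. Eur. Math. Soc. 13 (2011), 1799–1814; arXiv:1010.4009.
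7. F. Durand, M. Rigo, *Syndeticity and independent substitutions*, Adv. in Appl. Math. 42 (2009), 1–22; arXiv:0907.4583.
8. T. J. P. Krebs, *A more reasonable proof of Cobham's theorem*, Internat. J. Found. Comput. Sci. 32 (2021), 203–207.
9. M. Queffélec, *Substitution Dynamical Systems: Spectral Analysis*, Lecture Notes in Math. 1294, Springer, 1987.
10. A. Salomaa, M. Soittola, *Automata-Theoretic Aspects of Formal Power Series*, Springer, 1978.
11. T. Smith, *A characterization of morphic words with polynomial growth*, arXiv:1903.09905.
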